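# Constant-Gap Accuracy of the Asymptotic Mutual Information in MIMO Multi-Hop Relay Networks: A Necessary and Sufficient Condition on the Fading

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fawaz, Zarifi, Debbah and Gesbert obtained the large-array limit of the mutual information per antenna of an $N$-hop linear relay chain in correlated Rayleigh fading. Here their formula is evaluated at finite size and under general fading, subject to a mild anti-concentration assumption. The formula gives the total average mutual information within $CN$ nats, for all array sizes, SNRs, correlation matrices and precoders, if and only if the fading coefficient has a finite fourth moment and is not a real variable times a fixed phase. The constant depends only on the fading law, and the order $N$ is optimal. Under finite variance alone, the instantaneous mutual information per antenna obeys the formula almost surely, with no condition on the matrices or the SNR. Consequences are drawn for precoding and for noisy relays.

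## I. Introduction

Large-system formulas are used to design relay networks whose arrays are finite, whose SNR may be high, and whose fading need not be Rayleigh. It is therefore useful to know exactly when their error stays bounded.

Following Müller's work on concatenated channels [2], Fawaz et al. [1] found the almost sure limit of the mutual information per antenna of a correlated Rayleigh chain. For arrays of size $n$, their error in the total mutual information is $o(n)$, at fixed SNR and fixed number of hops. Relay noise was included in [3] and, by the replica method, in [4]. At fixed SNR and with bounded correlation matrices, much finer Rayleigh estimates are known for one hop [5] and two hops [6].

For non-Gaussian single-hop channels, a deterministic equivalent is given in [7]. The pseudo-variance and the fourth cumulant create a bias of order one [8]; see also [9]. For products of i.i.d. matrices with bounded density and four moments, Hanin and Jiang [10] control products of singular values with a logarithmic error per factor, without intermediate deterministic matrices. Han and Song [11] compare the log-determinant of a shifted random matrix with the logarithm of its second moment, up to $o(n)$.

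In this paper we determine the fading laws for which the error of the formula of [1] is bounded by a constant per hop, uniformly in every parameter. The main ingredient is a dimension-free comparison of expected log-determinants with their Gaussian values.

The proof reveals one row at a time, as in Girko's method of perpendiculars (see [12]), and uses Lindeberg's replacement idea. A row costs $O(1/m)$ when $m$ rows remain, which gives a logarithm in total. We remove the logarithm by constructing a bounded potential whose expected decrease pays for these costs.

Section II describes the model and Section III states the main results. Sections IV and V treat precoding and particular scenarios, and Section VI concludes. Proofs are in the appendices.

## II. System Model

*Notation:* Information is measured in nats. $A^T$ and $A^*$ are the transpose and conjugate transpose. The operator, trace and Frobenius norms are $\|A\|$, $\|A\|_1$ and $\|A\|_2$, and $|v|$ is the Euclidean norm. "Standard Gaussian" means i.i.d. $\mathcal{CN}(0,1)$ entries, and $E_G$ is expectation under such fading. Constants $c,C>0$, including those in $O(\cdot)$, depend only on the fading law.

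### A. Multi-hop MIMO relay network

Level $i\in\{0,\dots,N\}$ has $k_i$ antennas. As in [1], the end-to-end channel is
$$G_N=M_N\Theta_NM_{N-1}\cdots\Theta_1M_0,\qquad \Theta_i=\sqrt{a_i/k_{i-1}}\;X_i .$$
Here $a_i>0$ is a path loss. The matrix $M_i=C_{t,i+1}^{1/2}P_iC_{r,i}^{1/2}$ combines the precoder and the correlations at level $i$, with absent factors equal to $I$. We allow the $M_i$ to be arbitrary nonzero matrices.

The entries of the $k_i\times k_{i-1}$ matrices $X_i$ are independent copies of a variable $\xi$. We assume throughout that, for some $\alpha_0>0$,
$$E\xi=0,\qquad E|\xi|^2=1,\qquad \sup_{z\in\mathbb C}\Pr(|\xi-z|\le t)\le Ct^{\alpha_0}\quad(t>0).\tag{A}$$
Put $\beta=|E\xi^2|\le1$. Equality holds exactly when $\xi$ is a real variable times a fixed phase.

### B. Mutual information

With noiseless relays and noise power $1/\eta$ at the destination, the instantaneous mutual information is
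$$\mathcal I=\ln\det(I+\eta G_NG_N^*).$$
Let $S_i=M_i^*M_i$ and $\bar\eta=\eta\prod_{i=1}^N(a_i/k_{i-1})$. Define
$$\bar{\mathcal I}=\sum_{i=0}^N\ln\det(I+x_iS_i)-Nt,\tag{1}$$
where $t,x_0,\dots,x_N>0$ solve
$$t=\operatorname{tr}\,x_iS_i(I+x_iS_i)^{-1}\quad(0\le i\le N),\qquad \prod_{i=0}^Nx_i=\bar\eta\,t^N.\tag{2}$$
The first equations determine $x_i(t)$, and $x_i(t)/t$ increases to infinity on $(0,\operatorname{rank}S_i)$. Hence the solution exists and is unique.

Set $\rho_i=k_i/k_N$, $a_{N+1}=1$, $x_i=\eta a_{i+1}h_i^N/\rho_i$ and $t=k_N\eta\prod_jh_j$. Then $\bar{\mathcal I}/k_0$ is the expression in [1, Theorem 1], evaluated at the finite-size spectra.

## III. Accuracy of the Asymptotic Mutual Information

**Theorem 1.** *Under (A), the following are equivalent.*

1. *$E|\xi|^4<\infty$ and $\beta<1$.*
2. *There is a constant $C$ such that, for all $N$, $k_i$, $a_i$, $M_i$ and $\eta$,*
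$$|E\mathcal I-\bar{\mathcal I}|\le CN.$$
3. *$|E\mathcal I-\bar{\mathcal I}|$ is bounded over all sizes and SNRs when $N=1$ and $M_0$, $M_1$ are identity matrices.*

The proof is in Appendix B. The bound concerns the total mutual information, so the error per antenna is $O(N/k_0)$.

Some anti-concentration is needed. If $\xi$ has an atom, the channel $G_1=\xi_1-\xi_2$ vanishes with positive probability, and the gap grows like $\ln\eta$.

For individual realizations, (A) alone suffices.

**Theorem 2.** *Under (A), there is a function $\ell(n)=o(n)$, depending only on the fading law, such that every system with $\max_ik_i\le n$ satisfies*
$$\Pr\big(|\mathcal I-\bar{\mathcal I}|>N\ell(n)+v\big)\le2e^{-cv},\qquad v\ge0.$$
*If $E|\xi|^4<\infty$, one may take $\ell(n)=C\ln 2n$.*

The proof is in Appendix C. By the Borel–Cantelli lemma, $(\mathcal I-\bar{\mathcal I})/n\to0$ almost surely for fixed $N$, however the matrices and the SNR vary with $n$. With four moments, $N=o(n/\ln n)$ is allowed.

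To recover the limit in [1], fix $N$, $\eta$ and the $a_i$, and let the ratios $k_i/k_N$ have positive limits. Suppose the spectral distributions of the $S_i$ converge to laws other than $\delta_0$. The solution of (2), with $t$ divided by $k_N$, then converges by monotonicity. So does $\bar{\mathcal I}/k_0$, provided $\ln(1+\lambda)$ is uniformly integrable for these distributions.

Compact support is thus unnecessary. Some control of outliers is needed for the limit, also in [1]: a single eigenvalue $e^{k_0}$ is invisible in the limiting spectrum but contributes about $k_0$ nats.

## IV. Transmission Strategy under General Fading

The passage from Rayleigh to general fading rests on the following result, proved in Appendix D.

**Theorem 3.** *Assume (A), $E|\xi|^4<\infty$ and $\beta<1$. Let $X$ have i.i.d. entries distributed as $\xi$. Let $Z=Z_0+Z_1XZ_2$, with deterministic matrices of any compatible sizes such that $\det ZZ^*$ is not identically zero in $X$. Then*
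$$\big|E\ln\det ZZ^*-E_G\ln\det ZZ^*\big|\le C.$$

The matrix $[I,\sqrt\eta\,G_N]$ has this form in each $X_i$. Replacing one hop at a time gives
$$|E\mathcal I-E_G\mathcal I|\le CN.\tag{3}$$

Since $E[XSX^*]=(\operatorname{tr}S)I$, the average power constraints of [1] do not depend on the fading law. By (3), the Rayleigh-optimal precoders, whose singular vectors are given in [1, Theorem 2], are therefore within $2CN$ nats of optimal for every law covered by Theorem 3. By Theorem 1, the same holds for precoders that maximize (1).

## V. Application to MIMO Communication Scenarios

### A. Fading with uniform phase

Suppose $\xi$ is circularly symmetric with unit variance and $\Pr(|\xi|\le t)\le Ct^c$. Then (A) holds and $\beta=0$. Theorem 1 thus gives a constant gap per hop for Nakagami, Weibull and log-normal amplitudes.

### B. Uncorrelated multi-hop MIMO at high SNR

Take $k_i=n$ and $M_i=I$. As $\eta\to\infty$,
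$$E\mathcal I-\bar{\mathcal I}\to N\big(E\ln|\det X_1|^2-n\ln n+n\big).$$
For Rayleigh fading the bracket tends to $1/2$, so the order $N$ in Theorem 1 is optimal. For every real law with four moments it is at most $-(\frac12-o(1))\ln n$, so the order $N\ln n$ in Theorem 2 is optimal too. Both facts are shown in the last step of Appendix B.

### C. Noisy relays and line-of-sight components

Add Gaussian noise at each relay and a deterministic mean to each hop. The mutual information becomes $\ln\det ZZ^*-\ln\det\tilde Z\tilde Z^*$, where $Z$ maps the source and all noises to the destination and $\tilde Z$ maps only the noises. Both have the form of Theorem 3 in each $X_i$. Under the hypotheses of that theorem, the average mutual information is within $2CN$ nats of its value under Gaussian fading.

## VI. Conclusion

Within the class (A), the formula of [1] is accurate to a constant per hop exactly when $E|\xi|^4<\infty$ and $|E\xi^2|<1$. We have not optimized the constants or the anti-concentration assumption. For noisy relays, our result compares fading laws and does not give a closed form.

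## Appendix A: Determinant Identities and Lemmas

### A. Revealing a row

A *state* is a pair $A\in\mathbb C^{m\times m}$, $V\in\mathbb C^{n\times m}$ with $V^*V=I$. It represents the polynomial $f(X)=\det(A+XV)$, where $X$ is $m\times n$. Put
$$H=A^*A,\qquad \mathsf m(A)=\int_0^\infty e^{-u}\det(H+u)\,du.$$

Let $a^*$ and $x^*$ be the $i$-th rows of $A$ and $X$, and let $A_-$, $X_-$ consist of the other rows. The matrix $H_-=H-aa^*$ is singular. Put $y=a+V^*x$, and let the columns of $U$ be an orthonormal basis of $y^\perp$. Then
$$|f(X)|=|y|\,|\det(A'+X_-V')|,\qquad (A',V')=(A_-U,VU).$$
We call $(A',V')$ the new state. Schur's formulas give
$$U(H'+u)^{-1}U^*=(H_-+u)^{-1}-\frac{(H_-+u)^{-1}yy^*(H_-+u)^{-1}}{y^*(H_-+u)^{-1}y}\tag{4}$$
and $|y|^2\det(H'+u)=\det(H_-+u)\,y^*(H_-+u)^{-1}y$. Consequently
$$|y|^2\mathsf m(A')=\mathsf m(A)\,y^*Q_iy,\qquad Q_i=\frac1{\mathsf m(A)}\int_0^\infty e^{-u}\det(H_-+u)(H_-+u)^{-1}du.\tag{5}$$

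### B. Lemmas

**Lemma 1.** *Let $z=Fx+z_0$ with $E|z|^2=1$ and $\|F\|^2\le\mu\le1$. Put $L=|z|^2$ and $\sigma=|\operatorname{diag}F^*F|\le\sqrt\mu$. For $\|D\|\le1$, write*
$$z^*Dz-Ez^*Dz=\delta^d+\delta^o,\qquad \delta^d=\sum_j(F^*DF)_{jj}(|x_j|^2-1).$$
*There are $\theta\in(0,1)$ and a function $\omega$ with $\omega(0+)=0$, depending only on the fading law, such that:*

*(a) $EL^{-4\theta}\le C$, $E|\delta^o|^2\le C\mu$ and $EL^{-\theta}\le1+\omega(\mu)$.*

*(b) If $E|\xi|^4<\infty$, then $E|\delta^d|^2\le C\sigma^2$, $E|\delta^o|^4\le C\mu^2$ and $\Pr(L<\frac12)\le C\mu^2$. Moreover, one may take $\omega(\mu)=C\mu$.*

**Lemma 2.** *For a state, the degree-$j$ part of $f$ has second moment $j!\,[u^j]\det(H+u)$. In particular, $E|f|^2=\mathsf m(A)$. Moreover, $\sum_i\|Q_i\|\le1$.*

**Lemma 3.** *Let $f(X)=\det(Z_0+Z_1XZ_2)\not\equiv0$, where $X$ is $m\times n$ and, after transposition if necessary, $m\le n$. Then*
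$$E\big(|f|^2/E|f|^2\big)^{-\theta}\le\Omega_m:=\prod_{j=1}^m(1+\omega(1/j)).$$
*The same bound holds for sums and mixtures of such functions $|f|^2$. Also, $f$ is a coefficientwise limit of multiples $f_j$ of state polynomials, and $E\ln|f_j|\to E\ln|f|$.*

For $A=0$, bounded density and four moments, this negative-moment bound is due to Hanin and Jiang [10].

### C. Proofs of Lemmas

**Proof of Lemma 1.** We use the Kolmogorov–Rogozin inequality [14]. For independent real $Y_j$ and $0<l_j\le l$, with $q_j=\sup_y\Pr(|Y_j-y|\le l_j)$, it states that
$$\sup_y\Pr\Big(\Big|\sum Y_j-y\Big|\le l\Big)\le Cl\Big(\sum l_j^2(1-q_j)\Big)^{-1/2}.$$

By convexity, it suffices to bound $EL^{-4\theta}$ for $L=|v_0+\sum v_jx_j|^2$ with $|v_0|^2+|v|^2=1$. For small $t$, we bound $\Pr(L\le t^2)$ in three cases.

- If $|v|\le t^{1/4}$, Chebyshev's inequality gives $C\sqrt t$.
- If some $|v_j|\ge\sqrt t$, assumption (A) gives $Ct^{\alpha_0/2}$.
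- Otherwise, take $l_j=c|v_j|$. By (A), for each $j$ either the real or the imaginary part of $v_jx_j$ has $q_j\le3/4$. One of the two choices accounts for at least half of $|v|^2$. The inequality with $l=\sqrt t$ gives $Ct^{1/4}$.

This proves the first bound for small $\theta$.

The variable $\delta^o$ consists of linear and off-diagonal terms whose squared coefficients sum to $O(\mu)$, which gives the second bound. With the weighted law of large numbers for $\delta^d$, it shows that $L\to1$ in probability, uniformly as $\mu\to0$. Uniform integrability gives the third bound.

In (b), the first bound follows from independence. For martingale differences, the inequalities of Burkholder and Minkowski give
$$\Big\|\sum Y_j\Big\|_{L^4}^2\le C\sum\|Y_j\|_{L^4}^2.\tag{6}$$
Applying (6) twice bounds $E|\delta^o|^4$. For $D=I$ and $u>0$, the inequality $e^{-y}\le1-y+y^2/2$ for $y\ge0$ gives $Ee^{-u\delta^d}\le e^{Cu^2\mu}$. Hence $\Pr(L<\frac12)\le e^{-c/\mu}+C\mu^2$. Finally, take expectations in
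$$L^{-\theta}\le1-\theta(L-1)+C(L-1)^2+L^{-\theta}\mathbf 1_{L<1/2}$$
and apply Cauchy–Schwarz to the last term. ∎

**Proof of Lemma 2.** The polynomial $f$ is affine in each entry, so its monomials are orthonormal for every law. We may therefore take $X$ Gaussian and, by unitary invariance, $A$ diagonal. Expanding in principal minors of $XV$ gives the first claim.

Next, $\|(H_-+u)^{-1}\|=1/u$, and $\det(H_-+u)/u$ is the principal minor of $AA^*+u$ that omits index $i$. These minors sum to $\partial_u\det(H+u)$. Integration by parts gives $\sum_i\|Q_i\|\le1-\det H/\mathsf m(A)$. ∎

**Proof of Lemma 3.** For a state, reveal a row with $\|Q_i\|\le1/m$. The variable $y^*Q_iy$ in (5) has mean one. Apply Lemma 1 to it and induct on $m$.

For invertible $Z_0$ we have $f=\det Z_0\det(I+XY)$ with $Y=Z_2Z_0^{-1}Z_1$. If $Y$ has full column rank, then $Y=VA^{-1}$ for some state. Perturbing $Z_0$ and then $Y$ gives the approximation, and Fatou's lemma gives the bound. The positive and negative moment bounds make $\ln|f_j|$ uniformly integrable. Mixtures are covered by the convexity of $t^{-\theta}$. ∎

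## Appendix B: Proof of Theorem 1

The proof has four steps.

1. Represent $E_G\mathcal I$ exactly.
2. Show that $E_G\mathcal I\ge\bar{\mathcal I}-(N+1)$.
3. Show that $E_G\mathcal I\le\bar{\mathcal I}+CN$.
4. Prove that statement 3 implies statement 1.

By (3), the first three steps show that statement 1 implies statement 2. Statement 2 plainly implies statement 3.

**First Step: an exact representation.** Let $S\succeq0$ and let $W$ be standard Gaussian with $j$ columns. Put $d_j(S)=1/[(W^*SW)^{-1}]_{jj}$, or $0$ if $j>\operatorname{rank}S$. Let $\gamma_j$ be an independent Gamma$(j,1)$ variable. Let $\nu(S)$ be a sum of independent Bernoulli variables with means $\lambda/(1+\lambda)$, one for each eigenvalue $\lambda$ of $S$.

The noise-free case of the formula of Gao, Smith and Clark [13] states that, for $j\le\operatorname{rank}S$ and an independent standard Gaussian $g\in\mathbb C^j$,
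$$\Pr\big(g^*(W^*SW)^{-1}g\le x\big)=\Pr(\nu(xS)\ge j).$$
By unitary invariance, the left side equals $\Pr(xd_j(S)\ge\gamma_j)$. Therefore
$$\ln\det(I+S)=\int_0^1E\nu(xS)\frac{dx}x=\sum_{j\ge1}E\Big(\ln\frac{d_j(S)}{\gamma_j}\Big)_+.\tag{7}$$

Factor $M^*W=UR$, with $U$ an isometry and $R$ upper triangular, so that $|R_{jj}|^2=d_j(MM^*)$. For Gaussian $X$, the matrix $X^*U$ is standard Gaussian and independent of $R$. Thus $d_j(MXSX^*M^*)$ has the law of the independent product $d_j(MM^*)\,d_j(S)$.

For $r>0$ and $j=\lceil r\rceil$, put
$$\zeta_i(r)=\ln\frac{x_id_j(S_i)}{\gamma_j},\qquad\zeta_\star(r)=\ln\frac t{\gamma_j},\qquad\zeta=\sum_{i=0}^N\zeta_i-N\zeta_\star,$$
with independent $d_j(S_i)$. By (2) and (7), $E_G\mathcal I=\int_0^\infty E\zeta(r)_+\,dr$.

**Second Step: the lower bound.** Define the nonnegative subadditive functional
$$\mathcal R(\zeta)=\int_0^tE\zeta_-\,dr+\int_t^\infty E\zeta_+\,dr=\int_0^\infty E\zeta_+\,dr-\int_0^tE\zeta\,dr.$$
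The integrals of $E(\zeta_i)_+$ and $E(\zeta_\star)_+$ are $\ln\det(I+x_iS_i)$ and $t$. Hence
$$E_G\mathcal I-\bar{\mathcal I}=\mathcal R(\zeta)-\sum_{i=0}^N\mathcal R(\zeta_i)+N\mathcal R(\zeta_\star).\tag{8}$$

For $i\in\{0,\dots,N,\star\}$ we have $\Pr(\zeta_i(r)\ge-w)=\Pr(\nu_w\ge r)$. Here $\nu_w=\nu(e^wx_iS_i)$, or $\nu_w$ is Poisson with mean $te^w$ when $i=\star$. In each case $\nu_w$ is the exponential tilt of $\nu_0$, and $E\nu_0=t$. Since $Ee^{w(\nu_0-t)}\ge1$,
$$\mathcal R(\zeta_i)=\int_0^\infty E(t-\nu_w)_+dw+\int_{-\infty}^0E(\nu_w-t)_+dw\le E\int_0^\infty|\nu_0-t|e^{-w|\nu_0-t|}dw\le1.$$
The lower bound follows from (8).

**Third Step: the upper bound.** First let $N=1$, and put $l(r)=\ln(t/r)$. Then
$$\mathcal R(\zeta)\le\mathcal R(\zeta_0-\tfrac23l)+\mathcal R(\zeta_1-\tfrac23l)+\mathcal R(\tfrac43l-\zeta_\star).$$
By Fubini's theorem, with the corresponding $\nu_w$ in each line,
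$$\mathcal R(\zeta_i-\tfrac23l)\le1+\int_0^\infty E(\nu_w-te^{3w/2})_+dw+\int_{-\infty}^0E(te^{3w/2}-\nu_w)_+dw,$$
$$\mathcal R(\tfrac43l-\zeta_\star)\le\int_0^\infty E(te^{3w/4}-\nu_w)_+dw+\int_{-\infty}^0E(\nu_w-te^{3w/4})_+dw.$$

Put $\mu=te^w$. In the first line, $E\nu_w\le\mu$ for $w\ge0$ and $E\nu_w\ge\mu$ for $w\le0$. A Bernoulli sum is dominated in convex order by the Poisson law of the same mean. We may therefore take $\nu_w$ Poisson with mean $\mu$ in all four integrals.

Each integrand is at most $\mu$. For $\mu\ge1$, the fourth central moment also bounds it by
$$C\sqrt\mu\,\big(1+\sqrt\mu\min(|w|,1)\big)^{-3}.$$
So the integrals are bounded uniformly in $t$, and (8) settles $N=1$.

For general $N$, put $\Sigma_0=M_0M_0^*$ and $\Sigma_i=M_iX_i\Sigma_{i-1}X_i^*M_i^*$. Define
$$\varphi_S(\tau)=\inf_{x>0}[\ln\det(I+xS)-\tau\ln x],\qquad\psi_i(\tau)=\varphi_{S_i}(\tau)+\tau\ln\tau-\tau.$$
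For one hop with matrices $\Sigma_{i-1}$, $S_i$ and gain $v$, formula (1) equals $\varphi_{\Sigma_{i-1}}(\tau)+\psi_i(\tau)+\tau\ln v$ at some $\tau$.

The derivative $\psi_i'(\tau)=\ln(\tau/x_i(\tau))$ decreases. The tangent at $t$ therefore gives $\psi_i(\tau)\le\ln\det(I+x_iS_i)-t+\tau\ln(t/x_i)$. Conditioning on $\Sigma_{i-1}$, we obtain
$$E_G\ln\det(I+v\Sigma_i)\le C+\ln\det(I+x_iS_i)-t+E_G\ln\det\Big(I+\frac{vt}{x_i}\Sigma_{i-1}\Big).$$
Iterate from $i=N$ and $v=\bar\eta$. The final gain is $x_0$ by (2), which proves the upper bound.

**Fourth Step: necessity.** Assume statement 3 and let $\eta\to\infty$. By the preceding steps,
$$|E\ln\det XX^*-E_G\ln\det XX^*|\le C\tag{9}$$
for all sizes $m\times n$ with $m\le n$.

Take $n=2m$. Write the squared distance from row $j$ to the span of the earlier rows as $(n-j+1)(1+\delta_j)$. Then
$$\ln\frac{n!}{m!}-E\ln\det XX^*=\sum_{j=1}^mE[\delta_j-\ln(1+\delta_j)].$$
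This is at most $1$ in the Gaussian case, and hence bounded by (9).

Let $h(\delta)=\sqrt{1+\delta^2}-1$, so that $\delta-\ln(1+\delta)\ge c\,h(\delta)$. Split $\delta_j$ as in Lemma 1. Since $E|\delta_j^o|^2\le C/m$, we get $\sum_jEh(\delta_j^d)\le C$.

Given the earlier rows, $\delta_j^d$ is a weighted mean of $n$ independent copies of $|\xi|^2-1$. Let $\bar Y_n$ be their unweighted mean. Convexity and exchangeability give $Eh(\delta_j^d)\ge Eh(\bar Y_n)$. Thus $nEh(\bar Y_n)\le C$, and $\sqrt n\,\bar Y_n$ is tight. By the converse of the central limit theorem, $|\xi|^2$ has finite variance.

Now suppose $\beta=1$, so that we may take $\xi$ real, and let $m=n$. Bao, Pan and Zhou [12] proved that, under four moments, $(\ln\det X^2-\ln(n-1)!)/\sqrt{2\ln n}$ converges to a standard normal law. So $\ln(\det X^2/n!)/\ln n\to-1$ in probability. The positive part of the numerator has mean at most $1$, because $E\det X^2=n!$. Hence
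$$E\ln\det X^2\le n\ln n-n-(\tfrac12-o(1))\ln n.$$
The Gaussian value is $\sum_{j\le n}E\ln\gamma_j=n\ln n-n+\frac12+o(1)$. This contradicts (9). ∎

## Appendix C: Proof of Theorem 2

By the Cauchy–Binet formula, $e^{\mathcal I}$ is the sum of the squared moduli of the maximal minors of $[I,\sqrt\eta\,G_N]$. These minors are affine in each fading entry, so $F_0=Ee^{\mathcal I}$ does not depend on the fading law.

As a function of $X_i$, the variable $F_i=E[e^{\mathcal I}\mid X_1,\dots,X_i]$ is a mixture of the kind in Lemma 3, with mean $F_{i-1}$. Therefore $E(e^{\mathcal I}/F_0)^{-\theta}\le\Omega_n^N$. Markov's inequality, applied on both sides, gives
$$\Pr\big(|\mathcal I-\ln F_0|>\theta^{-1}N\ln\Omega_n+v\big)\le2e^{-\theta v}.$$
Here $\ln\Omega_n=o(n)$, and $\ln\Omega_n\le C\ln2n$ under four moments. Applying this bound to Rayleigh fading and using Appendix B yields $|\ln F_0-\bar{\mathcal I}|\le CN\ln2n$. ∎

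## Appendix D: Proof of Theorem 3

Let $W$ be standard Gaussian with $ZW$ square. Then $E_W\ln|\det ZW|^2$ equals $\ln\det ZZ^*$ plus a constant depending only on the size. By Lemma 3, it therefore suffices to treat $f=\det(A+XV)$. Absorbing a phase into $V$, we assume $E\xi^2=\beta\ge0$.

The Gaussian value $\mathcal G(A)=E_G\ln|f|^2$ does not depend on $V$. For row $i$, put
$$\phi(y)=\ln|y|^2+\mathcal G(A'),\qquad e_i=E\phi(y)-E_G\phi(y).$$
The gap $E\ln|f|^2-\mathcal G(A)$ equals $e_i$ plus the expected gap of the new state. Reveal the rows in uniformly random order, and define the *cost* of a state with $m$ rows to be $|\sum_ie_i|/m$. It suffices to bound the expected total cost. We do so in four steps.

1. Represent $\phi$ by a contour integral.
2. Bound the cost by a potential.
3. Show that the potential decreases.
4. Sum the costs.

We first fix notation. Let $\kappa$ be a large constant, chosen in the third step. Define $s$, $K$ and $b$ by
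$$K=s(H+s)^{-1},\qquad s=\kappa+\operatorname{tr}K,\qquad b=\kappa+\operatorname{tr}K^2\le s.$$
The solution $s$ is unique, since $\kappa/s+\operatorname{tr}(H+s)^{-1}$ decreases from $\infty$ to $0$. For row $i$, suppressing the index, put
$$B=s(H_-+s)^{-1},\qquad p=\frac1{s+a^*Ba},\qquad P=B-K=pBaa^*B,\qquad\vartheta=\operatorname{tr}P\in[0,1].$$
We have $Ka=spBa$ and $p=[(AA^*+s)^{-1}]_{ii}$. Consequently
$$\sum_ip=1-\frac\kappa s,\qquad\sum_ipP=\frac{K-K^2}s,\qquad\sum_ip(1-\vartheta)=\frac{\operatorname{tr}K^2}s.\tag{10}$$
The largest eigenvalue of $B$ is $1$. Also $\operatorname{tr}B=s-\kappa+\vartheta$, and $b_0:=\operatorname{tr}B^2$ lies between $b/(\kappa+1)$ and $b$.

Write $\hat K=VKV^*$ and $\hat B=VBV^*$, and set
$$J=\begin{pmatrix}V\\A/\sqrt s\end{pmatrix},\qquad R=\frac{VKJ^*}{\sqrt s}=\Big[\frac{\hat K}{\sqrt s}\ \Big|\ q_1,\dots,q_m\Big],\qquad q_i=pVBa.$$
Then $|q_i|^2\le p$ and $RR^*=\hat K/s$. In particular, $\|R\|\le s^{-1/2}$ and $\|R\|_2\le1$.

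For matrices of this shape, let $\langle S,S'\rangle_l$ be the sum of entrywise products, without conjugation. The sum runs over the diagonal of the left block for $l=0$, the whole left block for $l=1$, and the right block for $l=2$. Always $|\langle S,S'\rangle_l|\le\|S\|\,\|S'\|_1$. Put $\chi_l=\langle R,R\rangle_l$, that is,
$$\chi_0=\frac1s\sum_j\hat K_{jj}^2,\qquad\chi_1=\frac1s\operatorname{tr}\hat K\hat K^T,\qquad\chi_2=\sum_iq_i^Tq_i.$$
Then $0\le\chi_0,\chi_1\le b/s$ and $\chi_1+|\chi_2|\le1$. The potential is
$$\Psi=\chi_0+\chi_1+\sqrt{|\chi_2|^2+1/s}\ \in[s^{-1/2},3].$$

### First Step: a contour representation

In this step and the next, constants may depend on $\kappa$.

Up to an additive constant, $\phi(y)=E\ln|y^*w|^2$, where $w$ is a unit null vector of $A_-+W$ and $W$ is standard Gaussian. The Kac–Rice formula [15] gives the density of $w$ as the density of $(A_-+W)w$ at zero, times the mean squared modulus of the determinant of $A_-+W$ on $w^\perp$. By Lemma 2 and (5), this is proportional to $e^{-w^*H_-w}\,w^*Q_iw$.

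Put $\Lambda=Q_iB/\operatorname{tr}(Q_iB)$, which is a function of $B$. Then $w$ is distributed as $(B/s)^{1/2}g$, where the standard Gaussian law of $g$ is weighted by $g^*\Lambda g$ and conditioned on $g^*Bg=s$.

Let $\mu=1/Ey^*By=1/(1/p-\kappa+\vartheta)$. Since $\mu\le1$, we have $p\le\mu\le(\kappa+1)p$. Put
$$z=\sqrt\mu\,B^{1/2}y,\qquad D_1=(I+uB)^{-1},\qquad D_2=\Lambda D_1^2,\qquad Y_l=z^*D_lz.$$
For standard Gaussian $g$ and $u\ge0$, Gaussian integration gives
$$E\big[g^*\Lambda g\,e^{-ug^*Bg}(\ln|z^*g|^2+\gamma)\big]=\det D_1\cdot\Phi(Y),\qquad\Phi(Y)=\operatorname{tr}(\Lambda D_1)\ln Y_1+\frac{Y_2}{Y_1},$$
where $\gamma$ is Euler's constant.

The right side is analytic off $(-\infty,-1]$ and is $O(|u|^{-2}\ln|u|)$ at infinity. Invert this Laplace transform at $s$, and move the contour to the rays $u=\tau e^{\pm2\pi\mathrm i/3}/\sqrt{b_0}$, $\tau\ge0$. We obtain
$$\phi(y)=\text{const}+\int\Phi(Y)\,d\varrho,\qquad d\varrho=\frac{e^{su}\det D_1}{2\pi\mathrm i\,\varpi}\,du,\qquad\int\operatorname{tr}(\Lambda D_1)\,d\varrho=1,\tag{11}$$
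where $\varpi$ is the weighted density of $g^*Bg$ at $s$.

*The measure $\varrho$ is bounded.* A log-concave density with variance $b_0$ is at least $c/\sqrt{b_0}$ at its mean [16]. This applies to the unweighted density of $g^*Bg$, whose mean lies in $[s-\kappa,s-1]$. Since $B$ has eigenvalue $1$, moving right by $h$ reduces this density by at most a factor $e^h$. The weighting adds an independent exponential variable, with a randomly chosen mean at most $1$. Hence $\varpi\ge c/\sqrt{b_0}$.

For $v=te^{\pm2\pi\mathrm i/3}$,
$$-\ln\Big|\frac{e^v}{1+v}\Big|^2=t+\ln(1-t+t^2)\ge\frac{t^2}{2+2t},$$
because the middle expression has derivative at least $\min(t,1)$. Sum over the eigenvalues of $uB$, and use $\operatorname{tr}B\le s$ and $\operatorname{Re}u\le0$. This gives
$$|d\varrho|\le Ce^{-\tau/4}d\tau.\tag{12}$$

*Bounds on the integrand.* On the contour,
$$\|D_1\|,\ \|D_2\|,\ |\operatorname{tr}\Lambda D_1|\le2,\qquad\operatorname{Re}(e^{\pm\pi\mathrm i/3}D_1)\succeq\frac I{2+2\tau}.\tag{13}$$
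Let $d_l$ be the eigenvalue of $D_l$ on the eigenspace $B=1$. We also claim that, for every vector $v$,
$$|(D_l-d_l)v|\le C(1+\tau)\,b^{-1/2}\,|(I-B)^{1/2}v|.\tag{14}$$
For $l=1$ this follows from the resolvent identity.

For $l=2$, note that $Q_i$ is proportional to $Q=\int r(H_-+r)^{-1}\pi(dr)$, where the probability law $\pi$ has density proportional to $e^{-r}\det(H_-+r)/r$. The logarithmic derivative of this density decreases, and at $s$ it is at least $-(\kappa+1)/s$. Thus $\pi[0,ts]\le Ct$ for $t\le1$. Splitting the integral at $ts$ gives
$$Q\succeq(1-Ct)tB,\qquad I-Q\preceq CtI+(I-B)/t.$$
Optimizing for each eigenvalue, we get $Q\succeq cB$ and $0\preceq I-Q\preceq C(I-B)^{1/2}$. Hence $\operatorname{tr}QB\ge cb$, and (14) follows.

### Second Step: the cost of a row

By (12), we may suppress polynomial factors in $\tau$. Apply Lemma 1 to $z=Fx+z_0$, with $F=\sqrt\mu\,B^{1/2}V^*$. Here $\sigma\le\mu(1+\sqrt{s\chi_0})$.

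Expand $\Phi$ to second order about $EY$. On $\{|z|^2\ge\frac12\}$, (13) bounds its derivatives along the segment from $EY$ to $Y$. The remainder is therefore
$$O\big(\min(|Y-EY|^2,|Y-EY|^3)\big)=O(|\delta^d|^2+|\delta^o|^3).$$
On the complement, the remainder is $O(1+|\ln|z||)$. It contributes $O(\mu^{3/2})$ by Lemma 1 and Hölder's inequality. So
$$E\Phi(Y)=\Phi(EY)+\frac12\sum_{l,l'}\partial_l\partial_{l'}\Phi(EY)\,E\delta_l^o\delta_{l'}^o+O(\mu^{3/2}+\sqrt\mu\,\sigma).$$

The mean $EY$ does not depend on the fading law. Put $v_l=F^*D_lz_0$ and $\tilde v_l=F^*D_l^*z_0$. Then
$$(E-E_G)\delta_l^o\delta_{l'}^o=\beta\big(v_l^Tv_{l'}+\overline{\tilde v_l^T\tilde v_{l'}}\big)+\beta^2\sum_{j\ne j'}(F^*D_lF)_{jj'}(F^*D_{l'}F)_{jj'}.$$
The last sum is $O(\sigma^2+\|FF^T\|_2^2)=O(\sigma^2+\mu^2(1+s\chi_1))$.

In the contribution of the first term, replace $D_l$ by $d_lI$, both in the vectors and in $EY$. Since $E|(I-B)^{1/2}z|^2\le C(1-\vartheta)$, (14) bounds the resulting error by $C\mu\sqrt{(1-\vartheta)/b}$. Moreover,
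$$\sum_{l,l'}\partial_l\partial_{l'}\Phi(d_1,d_2)\,d_ld_{l'}=-\operatorname{tr}(\Lambda D_1),\qquad F^*z_0=(1+O(p))\,q_i.$$
Integrating in (11), we obtain
$$e_i=-\beta\operatorname{Re}q_i^Tq_i+O\Big(p\Big[s^{-1/2}+\sqrt{\chi_0}+\chi_1+\sqrt{(1-\vartheta)/b}\Big]\Big).$$
By (10) and Cauchy–Schwarz, $\sum_ip\sqrt{(1-\vartheta)/b}\le s^{-1/2}$. Therefore
$$\Big|\sum_ie_i\Big|\le C\min\Big(\sqrt\Psi,\ \sum_ip\Big).\tag{15}$$

### Third Step: decrease of the potential

Assume $s\ge\kappa^2$. Constants in this step do not depend on $\kappa$. Write $\mathcal A=\sum_iE$, where the $i$-th term refers to revealing row $i$. Thus $\mathcal A/m$ is the expectation over one step.

*Motion of $s$.* By (4), the new state, evaluated at the old $s$ and embedded by $U$, has matrix $K'=B-Byy^*B/(y^*By)$. Put
$$\Delta=K'-K,\qquad\Delta_0=pB(aa^*-yy^*)B,\qquad\varepsilon=p\,y^*By-1.$$
Then
$$\Delta=\Delta_0+\varepsilon(P-\Delta),\qquad P-\Delta=\frac{Byy^*B}{y^*By}.\tag{16}$$
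Expanding $y=a+V^*x$ gives
$$E\varepsilon=p(\vartheta-\kappa),\qquad E\varepsilon^2\le Cp,\qquad E\Delta_0=-pB^2,\qquad E\|\Delta_0\|_1^2\le Cpb.$$
Hence $\mathcal A\|\Delta\|_1^2\le Cb$. By (10), (16) and $\kappa b/s\le\sqrt b$,
$$\mathcal A\operatorname{tr}\Delta=-\sum_ip\,(\operatorname{tr}K^2+\kappa\vartheta)+O(\sqrt b)=-b+O(\sqrt b).$$

Write the new value of $s$ as $(1+\lambda)s$. Its defining equation rearranges to
$$\operatorname{tr}\Delta=\lambda\Big(\frac\kappa{1+\lambda}+\operatorname{tr}K'^2(I+\lambda K')^{-1}\Big).$$
Since $|\operatorname{tr}\Delta|\le1$, we have $|\lambda|\le2/\kappa$. The bracket is $(b+O(\|\Delta\|_1))(1+O(\lambda))$, so $\lambda=\operatorname{tr}\Delta/b+O(\|\Delta\|_1^2/b^2)$. Thus
$$\mathcal A\lambda=-1+O(b^{-1/2}),\qquad\mathcal A\lambda^2=O(1/b).\tag{17}$$
As $b\ge\kappa$, we can now fix $\kappa$ so large that
$$\mathcal A\big(s_{\rm new}^{-1/4}-s^{-1/4}\big)\ge\tfrac15s^{-1/4}.\tag{18}$$

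*Motion of $R$ at fixed $s$.* Let $J_-$ be $J$ with row $n+i$ set to zero, so that $J_-^*J_-=B^{-1}$. The new matrix $R'$ is obtained from $R$ by setting the column $q_i$ to zero and adding $T=V\Delta J_-^*/\sqrt s$. Hence
$$\langle R',R'\rangle_l=\chi_l-\mathbf 1_{l=2}\,q_i^Tq_i+2\langle R,T\rangle_l+\langle T,T\rangle_l.\tag{19}$$

Define $T_0$ in the same way from $\Delta_0$. Split $\alpha=J_-Ba$ and $\zeta=J_-BV^*x$ into blocks $(\alpha_1,\alpha_2)$ and $(\zeta_1,\zeta_2)$ of sizes $n$ and $m$. Then
$$\sqrt s\,T_0=-p(\alpha_1\zeta^*+\zeta_1\alpha^*+\zeta_1\zeta^*),\qquad|\alpha|^2=1/p-s,\qquad|\zeta|^2=x^*\hat Bx.$$
So $E\|T_0\|_1^2\le Cp$, and (16) gives $\|T-T_0\|_1\le|\varepsilon|/\sqrt s$.

In trace norm, $VBJ_-^*=\sqrt sR+O(1)$ and $\hat B=\hat K+O(1)$. Hence $ET_0=-p\,(\hat KR+O(s^{-1/2}))$. Using (16) again, we get
$$\mathcal A\|R'-R\|_1^2\le C,\qquad\|\mathcal AT+\hat KR\|_1\le C,\qquad\mathcal A\langle T,T\rangle_l=\mathcal A\langle T_0,T_0\rangle_l+O(s^{-1/2}).\tag{20}$$

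*The quadratic term.* The coordinates of $\zeta_1$ have variances at most $1$, summing to at most $s$. With (6), this gives $\mathcal A\langle T_0,T_0\rangle_0=O(1/s)$.

For $l=1,2$, put $c_l=\alpha_l^T\alpha_l$, $g_l=\alpha_l^T\zeta_l$ and $h_l=\zeta_l^T\zeta_l$. Direct expansion gives
$$s\langle T_0,T_0\rangle_l=p^2\big(c_1\bar h_l+h_1\bar c_l+h_1\bar h_l+2g_1\bar g_l+2g_1\bar h_l+2h_1\bar g_l\big).$$
The moments needed are
$$Eg_l=0,\qquad E|g_l|^2\le1/p,\qquad\operatorname{Var}h_l\le Cs,\qquad E\bar h_l=\beta s\chi_l+O(1).$$
Also $\sum_ip^2c_1=\chi_2$. Therefore $\mathcal A\langle T,T\rangle_l=\Gamma_l+O(s^{-1/2})$, where $\Gamma_0=0$ and
$$\Gamma_l=\beta\chi_l\chi_2+\beta\chi_1\sum_ip^2\bar c_l+\beta^2\chi_1\chi_l\sum_ip^2s\qquad(l=1,2).$$
Since $\chi_1+|\chi_2|\le1$ and $|c_1|+|c_2|+s\le1/p$,
$$|\Gamma_1|+|\Gamma_2|\le\beta|\chi_2|+\beta\chi_1\sum_ip^2(|c_1|+|c_2|+s)\le\beta(\chi_1+|\chi_2|).\tag{21}$$

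*Updating $s$.* For a fixed state, the derivative of $\chi_l$ with respect to $\ln s$ is
$$\dot\chi_l=\mathbf 1_{l\le1}\,\chi_l-2\langle R,\hat KR\rangle_l.$$
Since $\|\hat KR\|_2^2\le b/s$, this derivative and the next one are $O(\sqrt{b/s})$ on $[s/2,2s]$, for both the old and the new state. Passing from $R$ to $R'$ changes $\dot\chi_l$ by $O(s^{-1/2}\|R'-R\|_1)$. Hence
$$\chi_l^{\rm new}=\langle R',R'\rangle_l+\lambda\dot\chi_l+O\big(|\lambda|s^{-1/2}\|R'-R\|_1+\lambda^2\sqrt{b/s}\big).$$
Insert (17), (19) and (20). The terms $\langle R,\hat KR\rangle_l$ cancel, leaving
$$\mathcal A(\chi_l^{\rm new}-\chi_l)=-\chi_l+\Gamma_l+O(s^{-1/2}),\qquad\mathcal A|\chi_l^{\rm new}-\chi_l|^2=O(1/s).$$

Apply $|v'|-|v|\le(|v'|^2-|v|^2)/(2|v|)$ to $v=(\chi_2,s^{-1/2})$, and use (21). This gives
$$\mathcal A(\Psi_{\rm new}-\Psi)\le-(1-\beta)\Psi+C_1s^{-1/2}.$$
Now use the concavity of the square root, $\Psi\ge s^{-1/2}$, and (18). The bounded function $\mathcal W=\sqrt\Psi-5C_1s^{-1/4}$ satisfies
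$$\mathcal A(\mathcal W_{\rm new}-\mathcal W)\le-\tfrac12(1-\beta)\sqrt\Psi.\tag{22}$$

### Fourth Step: summing the costs

Since $\beta<1$, (15) and (22) show that the expected cost accumulated before $s$ first falls below $\kappa^2$ is at most $C$.

Now start from a state with $s<\kappa^2$, and normalize $f$ so that $E|f|^2=1$. Let $\bar d$ be the mean degree of its monomials, weighted by their squared coefficients. Let $u$ have density $e^{-u}\det(H+u)/\mathsf m(A)$. By Lemma 2,
$$\bar d=E[u\operatorname{tr}(H+u)^{-1}]=Eu-1.$$
Considering $u\le s$ and $u>s$ separately gives $u\operatorname{tr}(H+u)^{-1}\le s+u(1-\kappa/s)$. Hence $\bar d\le\kappa^4$.

The part $\tilde f$ of $f$ of degree at most $2\kappa^4$ has $E|\tilde f|^2\ge\frac12$. By (6) and induction on the degree, $\|\tilde f\|_{L^4}\le C$. Thus
$$\tfrac12\le E|f\tilde f|\le\tfrac14+C\Pr(|f|\ge\tfrac14)^{1/4},$$
so $\Pr(|f|\ge\frac14)\ge c_0>0$.

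Let $F_j$ be the conditional mean of $|f|^2$ after $j$ rows have been revealed. Let $F_j^0$ be the value of $|f|^2$ with the unrevealed rows set to zero. For the state at time $j$, we have $F_j^0/F_j=\det H/\mathsf m(A)\le1/(1+\operatorname{tr}H^{-1})$, where $\operatorname{tr}H^{-1}=\infty$ if $H$ is singular. Therefore
$$\sum_ip\le\min(1,\operatorname{tr}H^{-1})\le\frac{2(F_j-F_j^0)}{F_j}.$$

A monomial of degree $d$ involves an unrevealed row with probability at most $d(m-j)/m$. Hence
$$E\sum_{j<m}\frac{F_j-F_j^0}{m-j}\le\bar d.$$
Optional stopping gives $\Pr(\min_jF_j\le c_0/64,\ |f|\ge\frac14)\le c_0/4$. So, with probability at least $c_0/2$, all $F_j$ exceed $c_0/64$ and the last sum is at most $4\bar d/c_0$. On this event, (15) bounds the total cost by a constant.

Combining the two phases, from every state the total cost is at most some $C_2$ with probability at least some $c_2>0$. Each single cost is at most some $C_3$. As in Khas'minskii's lemma, the strong Markov property gives
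$$\Pr\big(\text{total cost}>j(C_2+C_3)\big)\le(1-c_2)^j.$$
The expected total cost is therefore bounded, which proves Theorem 3. ∎
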